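# A short proof of the Koziarz–Nguyen theorem on tilings of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koziarz and Nguyen determined, up to a rational factor, the asymptotic number of triangulations and quadrangulations of a surface with prescribed singular vertices. Their proof rests on Kollár's theorem on degenerating variations of Hodge structure. We give a proof that uses only stable reduction of curves, convexity of −log det and Stokes' theorem in its place. The same argument proves their theorem on square-tiled surfaces in affine invariant submanifolds.

## 1. Introduction

Let $N\in\{4,6\}$. A *tiling* of a closed connected oriented surface of genus $g$ is a quadrangulation if $N=4$ and a triangulation if $N=6$. Loops and multiple edges are allowed. Its *profile* is the list of the nonzero numbers (valence $-\,N$) at its vertices.

**Theorem 1** ([KN, Theorem 1.1]). *Let $\kappa=(\kappa_1,\dots,\kappa_n)$, $n\ge1$, be integers with $\kappa_i>-N$, $N\nmid\kappa_i$ and $\sum\kappa_i=N(2g-2)$. Put $d=2g+n-2$. Up to homeomorphism, the number of tilings with profile $\kappa$ and at most $m$ faces is $(c+o(1))m^d$, where*
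$$c\in\mathbb Q\,\pi^d\ \text{ if }N=4,\qquad c\in\mathbb Q\,(\sqrt3\,\pi)^d\ \text{ if }N=6 .$$

We prove this whether or not homeomorphisms are required to preserve orientation. The condition $n\ge1$ is implicit in [KN], since the torus has infinitely many tilings with empty profile.

**Theorem 2** ([KN, Theorem 1.3 of the introduction, their second main result]). *Let $M$ be an affine invariant submanifold of dimension $d$ in a stratum of Abelian differentials. Suppose its tangent spaces are defined over $\mathbb Q$ and inject into absolute cohomology. Then the number of square-tiled surfaces in $M$ with at most $m$ squares is $(c+o(1))m^d$, with $c\in\mathbb Q\,\pi^d$.*

The main difficulty in both theorems is the following statement. Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\|\omega\|^2=\frac i2\int\omega\wedge\bar\omega$.

**Theorem 3.** *Let $B$ be a smooth irreducible complex variety of dimension $D$. Let $(C_b,\omega_b)_{b\in B}$ be an algebraic family of smooth connected projective curves with nonzero holomorphic 1-forms. Put $\theta=dd^c\log\|\omega_b\|^2$. Then $\int_B\theta^D$ converges absolutely and is rational.*

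### Previous work

Engel [E] used quasimodular forms, together with Nguyen's finiteness theorem [N1], to show that the constant in Theorem 1 is a polynomial in $\pi$. Two routes to the precise statement are described in [KN].

* The proof of [KN] uses resolution of singularities, quasi-unipotence of monodromy, Kawamata's covering theorem and the Deligne–Schmid extension. It then quotes Kollár's theorem [K] on Chern forms of Hodge metrics, which rests on asymptotic Hodge theory in several variables.
* Costantini, Möller and Zachhuber [CMZ] treat strata of $k$-differentials. They construct the multi-scale compactification and estimate the curvature in its boundary coordinates. This is delicate because the metric is not good in Mumford's sense.

Nguyen [N2] later identified these integrals, for arbitrary subvarieties, with intersection numbers in the projectivized Hodge bundle.

### What is new

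The statements above are known. What is new is the proof, in two places.

1. **Theorem 3 is proved directly** (§2). Adding a multiple of the curvature of the determinant of the Hodge bundle makes $\theta$ semipositive. For semipositive forms, a crude bound on the metric itself determines the integral. Polynomial interpolation then removes the added term. We estimate no derivative of the metric at the boundary. We also need no asymptotic Hodge theory, resolution of singularities or multi-scale differentials.
2. **The lattice point count is controlled at infinity** by one elementary inequality for Delaunay triangles (§4). The passage from counts to volumes is only sketched in [KN].

The reduction from counts to volumes to curvature follows [Th, EO, S, KN]. The use of Delaunay triangulations follows [MS, Th, N1]. The principle that mildly singular semipositive metrics satisfy the Chern–Weil formula comes from pluripotential theory [BEGZ, BBHJ]. We prove the case we need.

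### Standard facts used

Apart from textbook material, the proof of Theorem 1 uses three facts.

**(S) Stable reduction** ([dJ, 2.24 and 4.17]; see also [ACG]). Take a family of smooth projective curves of positive genus over a variety. After passing to a finite unramified cover of a dense Zariski open subset, it extends to a family of nodal curves over a projective compactification of the base, possibly singular. The sections of the dualizing sheaves of the fibres form a vector bundle $E$, the Hodge bundle. Near a node the family has the form $xy=t(b)$, and $dx/x$ generates the dualizing sheaf.

**(P) Period coordinates** on strata of $N$-differentials [BCGGM, Theorem 1.1 and Corollary 2.3]. The statement is recalled in §3.

**(D) Delaunay triangulations** ([MS, §4], [BS]). A closed flat surface with a nonempty set $Z$ of cone points has a geodesic triangulation with vertex set $Z$ in which every triangle is inscribed in an isometrically immersed disc whose interior avoids $Z$.

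## 2. Proof of Theorem 3

Passing to a dense Zariski open subset of $B$ does not change the integral. Passing to a finite cover multiplies it by the degree. So by (S) we may assume that the family extends to a nodal family over an irreducible projective variety $\bar B\supset B$.

Replace $\bar B$ by the closure of the section $b\mapsto\mathbb C\omega_b$ in the bundle of lines of $E$. Then the lines $\mathbb C\omega_b$ extend to a line subbundle $L\subset E$ over $\bar B$.

Choose a very ample line bundle $H$ such that $H\otimes\det E$ is ample and some nonzero section $s$ of $H$ vanishes on $\bar B\setminus B$. Shrink $B$ to $\{s\ne0\}$. Give $H$ a Fubini–Study metric, and scale $s$ so that
$$\rho=-\log\|s\|^2\ge2 .$$
Then $\rho\to+\infty$ at infinity in $B$, and the curvature of $H$ on $B$ is $\eta=dd^c\rho\ge0$.

Over $B$, the norm $\|\cdot\|$ on 1-forms induces metrics on $L^{-1}$ and $\det E$. The first has curvature $\theta$. Let $\lambda$ be the curvature of the second.

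We need three short lemmas. They are, respectively, a special case of Griffiths' semipositivity, the classical plumbing estimate (cf. [Ma]), and the smooth case of the comparison of Monge–Ampère masses (cf. [BEGZ]).

**Lemma 4.** *We have $\lambda\ge0$ and $\theta+\lambda\ge0$.*

*Proof.* Let $\gamma$ be the genus. Locally on $B$, use the basis of 1-forms dual to a set of $a$-cycles. Its Gram matrix $Y$ is the imaginary part of the period matrix, so the entries of $Y$ are pluriharmonic. The function $-\log\det$ is convex on positive Hermitian matrices. Hence $-\log\det(W^*YW)$ is plurisubharmonic for every constant matrix $W$ with independent columns. Taking $W=I$ gives $\lambda=-dd^c\log\det Y\ge0$.

Let $v(b)$ be the holomorphic coordinate vector of $\omega_b$, and let $W$ have $\gamma-1$ columns. Gram determinants satisfy
$$|\det(v,W)|^2\det Y\le(v^*Yv)\,\det(W^*YW),$$
with equality when the columns of $W$ are $Y$-orthogonal to $v$. Therefore
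$$\log(v^*Yv)-\log\det Y=\max_W\Big(\log|\det(v,W)|^2-\log\det(W^*YW)\Big).$$
The left side is smooth and is a supremum of plurisubharmonic functions, so it is plurisubharmonic. Its $dd^c$ is $\theta+\lambda$. ∎

**Lemma 5.** *Let $G(b)$ be the Gram matrix of a holomorphic frame of $E$ near $b_0\in\bar B$. There is a constant $C$ such that $C^{-1}I\le G(b)\le C\rho(b)I$ for $b\in B$ near $b_0$.*

*Proof.* Choose a small disc in the smooth part of each component of $C_{b_0}$, and extend these discs to nearby fibres by product charts. Integrating only over the discs gives a matrix that is at most $G(b)$, is continuous in $b$, and is positive definite at $b_0$. This proves the lower bound.

For the upper bound, cover the fibres near $C_{b_0}$ by finitely many relatively compact charts. We take these to be product charts or node charts $\{xy=t(b),\ |x|,|y|<1\}$. A product chart contributes $O(1)$ to $G$. In a node chart the forms are bounded multiples of $dx/x$ on the annulus $|t|<|x|<1$, so they contribute $O(\log(1/|t|))$.

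The fibres over $B$ are smooth, so $t$ vanishes only where $s$ does. By the analytic Nullstellensatz, $t$ divides a power of $s$ near $b_0$. Hence $\log(1/|t|)=O(\rho)$. ∎

**Lemma 6.** *Let $\alpha$ and $\beta=\alpha+dd^cu$ be smooth closed semipositive $(1,1)$-forms on $B$, where $u$ is smooth and tends to $+\infty$ at infinity. Then $\int_B\alpha^D\le\int_B\beta^D$.*

*Proof.* Choose a smooth convex function $\chi$ with $\chi(x)=0$ for $x\le0$ and $\chi(x)=x-1$ for $x\ge2$. Then $0\le\chi'\le1$, so
$$\beta_R:=\alpha+dd^c\chi(u-R)=(1-\chi')\,\alpha+\chi'\beta+\chi''\,du\wedge d^cu\ \ge0 .$$
The form $\beta_R$ equals $\alpha$ on $\{u<R\}$. It differs from $\beta$ by $dd^c$ of a compactly supported function. By Stokes' theorem,
$$\int_{u<R}\alpha^D\le\int_B\beta_R^D=\int_B\beta^D.$$
Let $R\to\infty$. ∎

*Proof of Theorem 3.* For all large integers $k$, the bundle $P_k=L^{-1}\otimes(H\otimes\det E)^k$ is very ample. Let $\eta_k$ be a Fubini–Study curvature form for it. Then $\int_B\eta_k^D$ is an integer, namely the degree of $\bar B$ in the corresponding embedding.

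The metrics already chosen on $L$, $H$ and $\det E$ give a second metric on $P_k|_B$. By Lemma 4, its curvature satisfies
$$\theta_k=\theta+k(\lambda+\eta)\ge0 .$$
Write $\theta_k=\eta_k+dd^c\varphi$, where $\varphi$ is the logarithm of the ratio of the two metrics. Lemma 5 and the compactness of $\bar B$ give $\varphi=O(\log\rho)$.

Thus, for every $\varepsilon>0$, both functions $\varepsilon\rho\pm\varphi$ tend to $+\infty$ at infinity. Applying Lemma 6 to each of them gives
$$\int_B\eta_k^D\ \le\ \int_B(\theta_k+\varepsilon\eta)^D\ \le\ \int_B(\eta_k+2\varepsilon\eta)^D .$$
The last integral is finite for $\varepsilon\le\frac12$, because $\eta_k+\eta$ is again a Fubini–Study form. Letting $\varepsilon\to0$, we obtain
$$\int_B\theta_k^D=\int_B\eta_k^D\in\mathbb Z .$$

Finally, $\theta_k^D$ is a polynomial in $k$ of degree at most $D$, with constant term $\theta^D$. By Lagrange interpolation, $\theta^D$ is a rational linear combination of the forms $\theta_k^D$ for $D+1$ large integers $k$. The theorem follows. ∎

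## 3. Tilings, lattices and volume

Put $\zeta=e^{2\pi i/N}$ and $\mathcal O=\mathbb Z[\zeta]$. The lattice $\mathcal O\subset\mathbb C$ has covolume $a=\operatorname{Im}\zeta$, which is $1$ for $N=4$ and $\sqrt3/2$ for $N=6$.

Let $M$ be the algebraic variety of isomorphism classes of pairs $(X,\xi)$. Here $X$ is a curve of genus $g$, and $\xi$ is a meromorphic $N$-differential whose zeros and poles have orders $\kappa_1,\dots,\kappa_n$. Let $Z$ be the set of these points.

The $N$-th roots of $\xi$ define a cyclic cover $\hat X\to X$ of degree $N$, possibly disconnected and unramified outside $Z$. It carries a holomorphic 1-form $\omega$ whose $N$-th power is the pullback of $\xi$, and a deck transformation $\tau$ with $\tau^*\omega=\zeta\omega$. Let $\hat Z$ be the preimage of $Z$, and set
$$V=\ker(\tau^*-\zeta)\subset H^1(\hat X,\hat Z;\mathbb C),\qquad \Lambda=V\cap H^1(\hat X,\hat Z;\mathcal O),$$
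$$Q(v)=\frac{i}{2a}\int_{\hat X}v\wedge\bar v .$$

Since $\xi$ is not the $N$-th power of a 1-form on $X$, fact (P) says that $\dim V=d$ and that $[\omega]\in V$ is a local orbifold coordinate on $M$. (If $\hat X$ is disconnected, apply the cited result to a primitive root of $\xi$.) So $M$ is locally an open subset of $V$ modulo a finite linear group preserving $\Lambda$ and $Q$. We regard $Q=\operatorname{area}(\hat X)/a$ as a function on $M$, and we scale points of $M$ by scaling $\omega$.

### Tilings are the integral points

Call a point of $M$ *integral* if $[\omega]\in\Lambda$.

Given a tiling, make each face a regular polygon with unit sides. The differentials $dz^N$ on the faces glue to an $N$-differential, which has order $j$ at a vertex of valence $N+j$. The periods of $\omega$ are sums of edge vectors, so this point of $M$ is integral.

Conversely, at an integral point, integrating $\omega$ from $\hat Z$ defines a branched cover $\hat X\to\mathbb C/\mathcal O$. It sends $\hat Z$ to $0$, is unramified outside $\hat Z$, and intertwines $\tau$ with multiplication by $\zeta$. Pull back the standard tiling of $\mathbb C/\mathcal O$ by one square or two triangles. The result is $\tau$-invariant. It descends to $X$ because $\langle\tau\rangle$ acts freely outside $\hat Z$.

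These constructions are mutually inverse. So integral points correspond bijectively to tilings of profile $\kappa$ up to orientation-preserving homeomorphism. A tiling with $m$ faces has
$$Q=4m\quad(N=4),\qquad Q=3m\quad(N=6).\tag{1}$$

### The form $Q$ is nondegenerate

The fibre over the $i$-th point of $Z$ has $\gcd(N,\kappa_i)<N$ points. So $\zeta$ is not an eigenvalue of $\tau^*$ on $H^0(\hat Z)$. By the exact sequence of the pair, $V$ maps isomorphically onto the $\zeta$-eigenspace of $H^1(\hat X;\mathbb C)$. The Hermitian intersection form on $H^1(\hat X;\mathbb C)$ is nondegenerate, and distinct eigenspaces are orthogonal. Hence $Q$ is nondegenerate on $V$.

The space $V$ is defined over $\mathbb Q(\zeta)$, and $\mathcal O$ is a principal ideal domain. So $\Lambda$ has an $\mathcal O$-basis that is also a basis of $V$. Since $i/a\in\mathbb Q(\zeta)$, the Hermitian matrix of $Q$ in this basis has entries in $\mathbb Q(\zeta)$. Its determinant $\delta$ is real, hence a nonzero rational number. It does not depend on the basis and is constant on each component of $M$.

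Let $\nu$ be the Lebesgue measure on $V$ for which $\Lambda$ has covolume $1$. Computing in the basis above gives
$$(dd^cQ)^d=d!\,\delta\,(a/\pi)^d\,\nu.\tag{2}$$
Outside a closed null set, periods are honest local coordinates on $M$, so $\nu$ defines a measure on $M$. Write $M_{\le1}=\{Q\le1\}$.

**Proposition 7.** *The volume $\nu(M_{\le1})$ is finite and lies in $\mathbb Q\,(\pi/a)^d$.*

*Proof.* Let $M'$ be one of the finitely many irreducible components of $M$. Choose an algebraic family $(X_b,\xi_b)$ over a smooth irreducible variety $B$ that is a finite cover of a dense Zariski open subset of $M'/\mathbb C^*$. Such a family exists, for example by using level structures. After a further finite base change and shrinking, we may choose a connected component $C_b$ of $\hat X_b$ algebraically in $b$.

We have $\dim B=d-1$. Outside null sets, the map
$$B\times\mathbb C^*\to M',\qquad(b,t)\mapsto(X_b,t^N\xi_b)$$
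is a covering of some finite degree $r$. The pullback of $Q$ is $|t|^2A(b)$. The components of $\hat X_b$ are isometric, so $A(b)$ is a constant multiple of $\|\omega_b|_{C_b}\|^2$. Thus Theorem 3 applies to $\theta=dd^c\log A$.

From $dd^cQ=Q\,\big(\theta+\frac i{2\pi}\partial\log Q\wedge\bar\partial\log Q\big)$ we get
$$(dd^cQ)^d=d\cdot Q^d\;\theta^{d-1}\wedge\frac{i\,dt\wedge d\bar t}{2\pi|t|^2}.$$
Integrating in $t$ over $\{|t|^2A(b)\le1\}$ leaves exactly $\theta^{d-1}$. By (2),
$$\nu(M'_{\le1})=\frac{(\pi/a)^d}{d!\,\delta\,r}\int_B\theta^{d-1}.$$
The integral is rational by Theorem 3. ∎

## 4. Counting the integral points

Let $I(T)$ be the set of integral points with $Q\le T$. Let $\psi$ be a continuous function on $M$ that is invariant under positive scaling and has compact support modulo scaling. Then
$$T^{-d}\sum_{x\in I(T)}\psi(x)\ \longrightarrow\ \int_{M_{\le1}}\psi\,d\nu .\tag{3}$$
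Indeed, a partition of unity reduces this to one conical period chart. There the left side is a Riemann sum for the lattice $T^{-1/2}\Lambda$ over a bounded region. Points with a larger than generic stabilizer lie in finitely many proper subspaces and do not affect the limit.

It remains to show that few points lie near infinity. Choose a Delaunay triangulation of each flat surface $(X,\xi)$, and lift it to $\hat X$. Note that $\operatorname{area}(\hat X)\le T$ on $I(T)$.

**Lemma 8.** *Suppose $\operatorname{area}(\hat X)\le T$. If $e$ is a side of a Delaunay triangle and $\alpha$ is the opposite angle, then $|e|^2|\cot\alpha|\le T$.*

*Proof.* Let $\Phi:\Delta\to\hat X\setminus\hat Z$ be the immersed open circumdisc, with $\Delta\subset\mathbb C$ centred at $0$ and $\Phi^*\omega=dz$. Let $p,q\in\partial\Delta$ be the endpoints of $e$. If $q=-p$, then $\cot\alpha=0$. Otherwise $\pm p,\pm q$ are the corners of a rectangle with sides $|e|$ and $|e||\cot\alpha|$. It suffices to show that $\Phi$ is injective on its interior, $\{xp+yq:|x|+|y|<1\}$.

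Suppose $\Phi(z+w)=\Phi(z)$ for some $z$ and some $w\neq0$. Since $\Phi^*\omega=dz$, this identity holds on the whole convex set $\Delta\cap(\Delta-w)$. The continuous extension of $\Phi$ sends $p$ into $\hat Z$, so neither $p+w$ nor $p-w$ lies in $\Delta$. In terms of the Euclidean inner product, this says $|p\cdot w|\le|w|^2/2$. The same holds for $q$. Writing $w=xp+yq$, we get
$$|w|^2=x\,(p\cdot w)+y\,(q\cdot w)\le(|x|+|y|)\,|w|^2/2 .$$
So $|x|+|y|\ge2$, and $w$ is not a difference of two interior points of the rectangle. ∎

**Lemma 9.** *For $0<\varepsilon<1$ and $T\ge1$, the number of points of $I(T)$ with a Delaunay edge of length at most $\varepsilon\sqrt T$ is $O(\varepsilon T^d)$. The implied constant depends only on $N$ and $\kappa$.*

*Proof.* Every edge vector is a nonzero element of $\mathcal O$, so it has length at least $1$.

First consider one triangle, with a shortest side $f$ and other sides $e,e'$. The angle opposite $f$ is at most $\pi/3$, so Lemma 8 gives $|f|\le2\sqrt T$. Thus $f$ has $O(T)$ possible values.

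Let $x,y$ be the components of $e$ parallel and perpendicular to $f$. Since $|e'|\ge|e|/2$, Lemma 8 applied to $e'$ gives $|x|\le|e|\,T/|e'|^2\le4T/|e|$. The triangle has area at most $T$. Hence
$$|x|\le2\sqrt T,\qquad|xy|\le4T,\qquad|y|\le2T/|f| .$$
This region is covered by the rectangles
$$|x|\le2^{3-j}\sqrt T,\quad|y|\le2^j\sqrt T\qquad\big(j\in\mathbb Z,\ 1\le2^j\le4\sqrt T/|f|\big).$$
Each has area $32T$ and sides of length at least $1$, so each contains $O(T)$ points of $\mathcal O$. Given $f$, the vector $e$ therefore has $O\big(T\log(8\sqrt T/|f|)\big)$ possible values.

Now fix the combinatorial triangulation of $\hat X$, the action of $\tau$, and a listing $e_1,e_2,\dots$ of the edges by nondecreasing length. There are finitely many such choices. The edge vectors are then linear functionals on a fixed $d$-dimensional space $V$, and their values determine the point of $M$.

Choose these values in order. An edge that is a linear combination of earlier edges is already determined. There are at most $d$ other edges, and the first is $e_1$. Each of the rest is either the earliest side of a triangle, or lies in a triangle whose earliest side is already known. In both cases it has $O\big(T\log(8\sqrt T/|e_1|)\big)$ possible values. So the total is at most a constant times
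$$T^{d-1}\sum_{\substack{z\in\mathcal O\\0<|z|\le\varepsilon\sqrt T}}\log^{d-1}\frac{8\sqrt T}{|z|}
=O\Bigg(T^{d-1}\sum_{\substack{z\in\mathcal O\\0<|z|\le\varepsilon\sqrt T}}\frac{\sqrt T}{|z|}\Bigg)=O(\varepsilon T^d).\qquad∎$$

*Proof of Theorem 1.* Take a point of $I(T)$ not counted in Lemma 9 and scale it by $T^{-1/2}$. Its triangles then have area at most $1$ and sides at least $\varepsilon$. By Lemma 8, all their angles satisfy $|\cot\alpha|\le\varepsilon^{-2}$. Such triangles form a compact family of nondegenerate triangles, and there are finitely many gluing patterns. So the scaled point lies in a compact set $K_\varepsilon\subset M$ independent of $T$.

Apply (3) with $0\le\psi\le1$ and $\psi=1$ on $K_\varepsilon$. Together with Lemma 9, this gives
$$\limsup T^{-d}\,\#I(T)\le\nu(M_{\le1})+O(\varepsilon).$$
Letting $\psi$ increase to $1$ in (3) gives $\liminf T^{-d}\,\#I(T)\ge\nu(M_{\le1})$. Hence
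$$T^{-d}\,\#I(T)\to\nu(M_{\le1}).$$
By (1), the constant $c$ is $4^d\nu(M_{\le1})$ for $N=4$ and $3^d\nu(M_{\le1})$ for $N=6$. Proposition 7 now proves the theorem for orientation-preserving homeomorphisms.

Reversing orientation is an involution of $M$ that is conjugate-linear in period coordinates. In each chart its fixed points lie in finitely many proper real subspaces. So $I(T)$ has $o(T^d)$ fixed points in the cone over $K_\varepsilon$, and $O(\varepsilon T^d)$ outside it. Allowing orientation-reversing homeomorphisms therefore replaces $c$ by $c/2$. ∎

The proof also shows that $c>0$ whenever at least one tiling with profile $\kappa$ exists.

## 5. Proof of Theorem 2

We use three general results about the $\mathrm{SL}_2(\mathbb R)$-action. The first two are also used in [KN].

* Affine invariant submanifolds are algebraic varieties [F].
* The image of their real tangent space in absolute cohomology is symplectic [AEM].
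* For each $\varepsilon>0$, the area-one stratum has a compact subset $K$ of mass at least $1-\varepsilon$ for every $\mathrm{SL}_2(\mathbb R)$-invariant probability measure. This is the standard consequence of horocycle nondivergence [MW, §6] and the ergodic theorem.

Take $\mathcal O=\mathbb Z[i]$, $a=1$ and $\hat X=X$, and let $\hat Z$ be the zero set of $\omega$. Square-tiled surfaces are the integral points of $M$, and $Q$ is their number of squares.

In period charts, $M$ is a finite union of rational subspaces $V$ of dimension $d$. Their pairwise intersections are negligible. Each $V$ injects into absolute cohomology with symplectic image, so $Q$ is nondegenerate on it. Hence the proofs of (2), Proposition 7 and (3) apply unchanged. They give
$$\nu(M_{\le1})\in\mathbb Q\,\pi^d,\qquad\liminf T^{-d}\,\#I(T)\ge\nu(M_{\le1}).$$

For the upper bound, let $S_j$ be the set of surfaces in $M$ with exactly $j$ squares, scaled to area one. It is finite and $\mathrm{SL}_2(\mathbb Z)$-invariant. Let $F$ be a fundamental domain for $\mathrm{SL}_2(\mathbb R)/\mathrm{SL}_2(\mathbb Z)$ with its Haar probability measure, and let $F_0\subset F$ be compact of measure at least $\frac12$.

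If $S_j\neq\emptyset$, choose $h\in F$ and $x\in S_j$ uniformly and independently. The law of $hx$ is $\mathrm{SL}_2(\mathbb R)$-invariant, so $hx\notin K$ with probability at most $\varepsilon$. If $x$ lies outside the compact set $F_0^{-1}K$, then $hx\notin K$ for all $h\in F_0$. So at most a proportion $2\varepsilon$ of $S_j$ lies outside $F_0^{-1}K$.

Applying (3) with $0\le\psi\le1$ and $\psi=1$ on $M\cap F_0^{-1}K$ gives
$$(1-2\varepsilon)\limsup T^{-d}\,\#I(T)\le\nu(M_{\le1}).$$
Let $\varepsilon\to0$. ∎
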